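\documentclass[aps,pra,twocolumn]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{bbm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Optimal vector magnetometry with decohering atomic samples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the best precision with which several components of a magnetic field can be estimated simultaneously by atoms subject to independent Markovian decoherence. For $N$ atoms and a time $T$, the covariance matrices attainable at large $NT$ are given exactly, to order $1/(NT)$, by a semidefinite program for a single atom. No protocol based on entanglement, feedback or error correction does better at any $N$ and $T$. With ideal control, the limit is approached by passing a coherent light pulse twice through suitably entangled samples, and no noiseless atoms are required. For spin-1/2 atoms with Bloch relaxation we solve the program analytically. Under isotropic relaxation, six entangled gases yield all three components with the variance that is optimal for one component alone, which is half that of the six-gas scheme of Petersen, Madsen and M{\o}lmer. Under spontaneous emission, the smallest total variance is $17/9$ times the best bound that the quantum Fisher information can provide.
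\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Atomic magnetometers infer a magnetic field from the precession of an ensemble of spins. Monitoring the spins with off-resonant light squeezes them, and the variance of the estimate then falls as $1/(N^2T^3)$ with the atom number $N$ and the time $T$~\cite{geremia}. Petersen, Madsen and M{\o}lmer~\cite{pmm} extended this method to vector fields. They divided the atoms into differently polarized gases and probed commuting combinations of the collective spins, thereby entangling the gases. Their best arrangement for three components has six gases and lets two thirds of the atoms contribute to each component. Once the atoms decohere, the variance generically falls only as $1/(NT)$~\cite{pmm,auzinsh,amoros}, and the quality of a magnetometer is decided by the coefficient of this law.

For a single parameter the smallest coefficient is known. It follows from bounds that cover all adaptive protocols~\cite{dcs,zzpj}, and it is reached by approximate error correction~\cite{zj}, even without noiseless ancillas~\cite{zmj}. For several parameters, the noiseless problem has been studied in depth~\cite{baumgratz,pedroni}, and optimal protocols are known when error correction restores Heisenberg scaling~\cite{gorecki}. In the generic case, where it does not, there are two obstacles: different components may call for different probe states, and they may call for incompatible measurements. The closest work to ours is that of Albarelli and Demkowicz-Dobrza\'nski~\cite{add}, whose bounds hold for all adaptive protocols and account for the first obstacle. Being based on the quantum Fisher information, they leave out the second. Attainable limits have since been found for the estimation of decay rates~\cite{brady}. General protocols have also been cast as conic programs~\cite{zhouzhang,li,tanggara,hayashi}, but these grow exponentially with the number of time steps, and the exact scaling law of Ref.~\cite{hayashi} concerns a relaxed bound. To our knowledge, the optimal coefficient has remained unknown.

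Here we find this coefficient for any finite-dimensional atom, any independent Markovian decoherence and any weighting of the field components. We derive a lower bound that includes both obstacles, and we construct a protocol that attains it. As in Ref.~\cite{pmm}, the protocol couples collective atomic observables to quadratures of light, but both the atomic states and the observables are different.

In Sec.~\ref{sec:model}, we define the model and state the precision limit. In Sec.~\ref{sec:bound}, we prove that no protocol can pass it. In Sec.~\ref{sec:protocol}, we show how to reach it when each atom has a noiseless memory, and in Sec.~\ref{sec:samples}, we replace the memories by entanglement between samples. In Sec.~\ref{sec:spin}, we give the solution for spin-1/2 atoms and compare it with earlier results. Section~\ref{sec:conclusion} concludes.

\section{Decohering atoms: model and precision limit}
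\label{sec:model}

We consider $N$ atoms with $d$ levels, each governed by the master equation ($\hbar=1$)
\begin{equation}
\label{eq:master}
\begin{split}
\dot\rho=\cL\rho={}&-i\sum_{k=1}^n\omega_k[G_k,\rho]\\
&+\sum_{a=1}^r\Big(L_a\rho L_a^\dagger-\tfrac12\{L_a^\dagger L_a,\rho\}\Big).
\end{split}
\end{equation}
The $G_k$ are spin components and the Larmor frequencies $\omega_k\propto B_k$ are to be estimated. We only use that $\id,G_1,\dots,G_n$ are Hermitian and linearly independent. We put $L_0=\id$ and take $L_0,\dots,L_r$ to be linearly independent, which can always be arranged at the cost of a known Hamiltonian that control can cancel.

A protocol lasts a time $T$ and may use arbitrary noiseless auxiliary systems, such as light and memories. It may start from any joint state, apply control Hamiltonians, and interrupt the evolution by any finite number of instantaneous operations, including measurements and feedback. None of these depends on $\omega$. Continuous probing is included as the limit of many short light segments. A final measurement gives an estimate $\hat\omega$. As usual, we require it to be locally unbiased, $\partial\langle\hat\omega_k\rangle/\partial\omega_j=\delta_{jk}$, at a working point which a compensating field shifts to $\omega=0$. We write $V_{jk}=\langle\hat\omega_j\hat\omega_k\rangle$ for the error matrix at this point and $\cT=NT$ for the total exposure.

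Following the single-parameter theory~\cite{dcs,zzpj}, we associate with an $(r+1)\times(r+1)$ matrix $h$ the atomic operators
\begin{equation}
\hat h=\sum_{a,b=0}^r h_{ab}L_a^\dagger L_b,\qquad
M_a(h)=\sum_{b=0}^r h_{ab}L_b,
\end{equation}
where $M_a$ is defined for $a=1,\dots,r$. We call a Hermitian $h$ \emph{admissible} if $\hat h=\sum_kb_k(h)G_k$ for some real numbers $b_k(h)$. Let $\{h^\mu\}$ be a basis of the real vector space of admissible matrices, and define $b_{\mu k}=b_k(h^\mu)$ and
\begin{equation}
Q_{\mu\mu'}(\rho)=\sum_{a=1}^r\Tr\big[\rho\,M_a(h^\mu)^\dagger M_a(h^{\mu'})\big].
\end{equation}
Let $\cU$ be the set of real symmetric $n\times n$ matrices $U$ for which there are a one-atom density matrix $\rho$ and a real matrix $Y$ such that
\begin{equation}
\label{eq:sdp}
\begin{pmatrix}Q(\rho)&Y+\frac i2b\\[2pt] Y^T-\frac i2b^T&U\end{pmatrix}\ge0.
\end{equation}
This set is convex. It is also closed, since $\rho$ ranges over a compact set and positivity bounds $Y$ in terms of $U$.

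Our result consists of two statements.

(i) \emph{Every protocol satisfies $\cT V\in\cU$, for all $N$ and $T$.}

(ii) \emph{For every $U\in\cU$ and $\epsilon>0$, there is a protocol with $\cT V\le U+\epsilon\id$ as soon as $\cT$ is large enough.}

For any weight matrix $W\ge0$, it follows that
\begin{equation}
\label{eq:main}
\lim_{\cT\to\infty}\ \inf_{\text{protocols}}\cT\Tr(WV)=\inf_{U\in\cU}\Tr(WU)\equiv\mathcal C(W).
\end{equation}
Since Eq.~\eqref{eq:sdp} is linear in $\rho$, $Y$ and $U$, the right-hand side is a semidefinite program. Its matrix has dimension at most $(r+1)^2+n$, independent of $N$ and $T$. The value $U=0$ is allowed precisely when $b=0$, which is the condition for Heisenberg scaling found in Ref.~\cite{gorecki}. For fixed $\rho$, the program has the form of the Holevo bound for a pure state~\cite{holevo,matsumoto}; see Ref.~\cite{zhoupur} for a related use of purifications.

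\section{Lower bound on the uncertainty}
\label{sec:bound}

To prove (i), we follow the estimate backwards in time and add up the variance that decoherence puts into it. It suffices to treat bounded estimates. An unbounded one can be truncated and linearly rescaled to restore local unbiasedness, and we may pass to the limit because $\cU$ is closed.

Let $\varrho(t)$ be the state of all atoms and auxiliary systems at $\omega=0$. Let $X_k(t)$ be the Hermitian operator whose expectation value, in any state at time $t$, is the mean of $\hat\omega_k$ when the rest of the protocol is run on that state at $\omega=0$. Between operations, $\dot X_k=-\cL_{\rm tot}^\dagger X_k$, where $\cL_{\rm tot}$ generates the evolution of the whole system. Across an operation $\Phi$, we have $X_k(t^-)=\Phi^\dagger[X_k(t^+)]$. We study the positive semidefinite matrix
\begin{equation}
Z_{jk}(t)=\Tr[\varrho(t)X_j(t)X_k(t)].
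\end{equation}

A unital completely positive map obeys the Schwarz inequality $\Phi^\dagger(O^\dagger O)\ge\Phi^\dagger(O)^\dagger\Phi^\dagger(O)$~\cite{choi}. Taking $O=\sum_kc_kX_k$ with complex $c_k$ shows that the matrix $Z$ cannot decrease at an operation. Applied to the final measurement, the same inequality gives $V\ge Z(T)$. Between operations, all Hamiltonian terms cancel, and we are left with Lindblad's dissipation function~\cite{lindblad},
\begin{equation}
\label{eq:Zdot}
\dot Z_{jk}=\sum_{i,a}\Tr\big(\varrho\,[X_j,L_a^{(i)}]^\dagger[X_k,L_a^{(i)}]\big),
\end{equation}
where $i$ labels the atoms. We now regard the families of operators
\begin{equation}
\begin{split}
\zeta_k&=\big([X_k(t),L_a^{(i)}]\sqrt{\varrho(t)}\big)_{t,i,a},\\
m_\mu&=\big(M_a(h^\mu)^{(i)}\sqrt{\varrho(t)}\big)_{t,i,a}
\end{split}
\end{equation}
as vectors with inner product $\langle u|v\rangle=\int_0^T dt\sum_{i,a}\Tr(u^\dagger v)$. Integrating Eq.~\eqref{eq:Zdot} and using $Z(0)\ge0$, we obtain the matrix inequality
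\begin{equation}
\label{eq:Vzeta}
V\ge\big(\langle\zeta_j|\zeta_k\rangle\big)_{jk}.
\end{equation}
Moreover, $\langle m_\mu|m_{\mu'}\rangle=\cT Q_{\mu\mu'}(\bar\rho)$, where $\bar\rho$ is the one-atom state averaged over atoms and time.

First-order perturbation theory turns local unbiasedness into
\begin{equation}
\label{eq:response}
\int_0^Tdt\sum_i\Tr\big(\varrho\;i[G_j^{(i)},X_k]\big)=\delta_{jk}.
\end{equation}
For Hermitian $h$ and $X$, the product rule for commutators gives
\begin{equation}
\label{eq:leibniz}
[\hat h,X]=\sum_{a=1}^r\big([X,L_a]^\dagger M_a(h)-M_a(h)^\dagger[X,L_a]\big).
\end{equation}
Multiplying Eq.~\eqref{eq:response} by $b_{\mu j}$, summing over $j$ and inserting Eq.~\eqref{eq:leibniz}, we find
\begin{equation}
\label{eq:constraint}
2\im\langle m_\mu|\zeta_k\rangle=b_{\mu k}.
\end{equation}
The Gram matrix of the vectors $m_\mu/\sqrt\cT$ and $\sqrt\cT\zeta_k$ is positive semidefinite, and by Eq.~\eqref{eq:Vzeta} it remains so when its lower diagonal block is replaced by $\cT V$. This is Eq.~\eqref{eq:sdp} with $\rho=\bar\rho$, $Y_{\mu k}=\re\langle m_\mu|\zeta_k\rangle$ and $U=\cT V$, which proves (i).

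\section{Estimating the field with two passes of the light}
\label{sec:protocol}

To prove (ii), we first give each atom a noiseless $d$-level memory that does not feel the field, and we call the pair a \emph{cell}.

\subsection{Choice of atomic observables}
\label{sec:observables}

Let $(\rho,Y,U)$ satisfy Eq.~\eqref{eq:sdp}. If a state $\rho'$ obeys $\rho'\ge(1-\epsilon)\rho$, then $Q(\rho')\ge(1-\epsilon)Q(\rho)$, and hence
\begin{equation}
\label{eq:perturb}
\big(\rho',\,Y,\,U/(1-\epsilon)\big)\ \text{satisfies Eq.~\eqref{eq:sdp}}.
\end{equation}
We may therefore assume that $\rho$ has full rank. Let $\psi$ be a pure state of the cell that purifies $\rho$. We shall construct Hermitian cell operators $X_k$ with
\begin{equation}
\label{eq:goal}
\langle\psi|i[G_j,X_k]|\psi\rangle=\delta_{jk},\qquad D\le U,
\end{equation}
where $D$ is their diffusion matrix,
\begin{equation}
D_{jk}=\sum_{a=1}^r\langle\psi|[X_j,L_a]^\dagger[X_k,L_a]|\psi\rangle.
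\end{equation}

The vectors $m(h)=(M_a(h)\psi)_{a=1}^r$, evaluated at $h=h^\mu$, have Gram matrix $Q$. Put $P=Y+ib/2$ and let $Q^-$ be the pseudo-inverse of $Q$. Equation~\eqref{eq:sdp} implies $QQ^-P=P$ and $P^\dagger Q^-P\le U$. Hence the vectors $\zeta_k=\sum_\mu m(h^\mu)(Q^-P)_{\mu k}$ have a Gram matrix bounded by $U$ and satisfy
\begin{equation}
\label{eq:constraint2}
2\im\langle m(h)|\zeta_k\rangle=b_k(h)
\end{equation}
for all admissible $h$. Their components have the form $\zeta_{ka}=E_{ka}\psi$ with atomic operators $E_{ka}$.

For arbitrary Hermitian $h$ and real $c_j$, we define
\begin{equation}
\Lambda_k\Big(\hat h+\sum_jc_jG_j\Big)=2\im\langle m(h)|\zeta_k\rangle+c_k.
\end{equation}
This is a well-defined real linear functional. Indeed, if its argument vanishes, then $h$ is admissible with $b_k(h)=-c_k$, and the right-hand side vanishes by Eq.~\eqref{eq:constraint2}. We extend it to all Hermitian atomic operators as $\Lambda_k(O)=\Tr(C_kO)$ with $C_k$ Hermitian, and we put $\Xi_k=-\frac i2C_k\rho^{-1}$. Then
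\begin{equation}
\label{eq:Xi}
\langle\psi|O\,\Xi_k|\psi\rangle=-\tfrac i2\Lambda_k(O).
\end{equation}

The vectors $L_a\psi$, $a=0,\dots,r$, are linearly independent, so we may prescribe
\begin{equation}
\label{eq:Xdef}
X_kL_a\psi=(L_a\Xi_k+E_{ka})\psi,\qquad E_{k0}=0.
\end{equation}
For every Hermitian $h$, this prescription gives
\begin{equation}
\sum_{a,b=0}^rh_{ab}\langle L_a\psi|X_kL_b\psi\rangle
=-\tfrac i2\Lambda_k(\hat h)+\langle m(h)|\zeta_k\rangle,
\end{equation}
which is real by the definition of $\Lambda_k$. Thus $\Pi X_k\Pi$ is Hermitian, where $\Pi$ projects on the span of the $L_a\psi$, and $X_k\Pi+(X_k\Pi)^\dagger-\Pi X_k\Pi$ is a Hermitian extension of Eq.~\eqref{eq:Xdef} to the whole cell. It satisfies $[X_k,L_a]\psi=\zeta_{ka}$, so $D\le U$. Equation~\eqref{eq:Xi} gives $\langle\psi|i[G_j,X_k]|\psi\rangle=\Lambda_k(G_j)=\delta_{jk}$. This establishes Eq.~\eqref{eq:goal}.

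\subsection{Mean values and covariance of the light}
\label{sec:light}

The probe consists of $n$ light modes with quadratures $[x_j,p_k]=i\delta_{jk}$. They start in the gaussian state $\chi(p)\propto\exp(-\cT p^T\Sigma p)$, with a real matrix $\Sigma>0$ to be chosen below. A linear change of variables turns $\chi$ into the vacuum, so $\Sigma$ merely specifies the coupling strengths of coherent light.

We divide $T$ into intervals of length $\tau$. At the start of each interval, all cells are prepared in $\psi$ and the light passes through them, applying to each cell the unitary
\begin{equation}
R(p)=\exp\Big(i\sum_kp_kX_k\Big).
\end{equation}
This is the dispersive coupling of $p_k$ to the collective observable $\sum_iX_k^{(i)}$. At the end of the interval, the same light passes again with the opposite coupling, $R(p)^\dagger$. The light is measured only at time $T$. The second pass removes the initial atomic fluctuations from the signal, an idea familiar from speed meters~\cite{braginsky} and echo protocols~\cite{davis}. Couplings of collective observables to bosonic modes have also been proposed for reaching the Holevo bound of a given state~\cite{tsang}.

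Since the $p_k$ are conserved, the cells evolve independently for each value of $p$. Let $\mathcal V$ be an isometry that realizes $e^{\tau\cL}$ on a cell and its environment, and let $w(p)=R(p)^\dagger\mathcal VR(p)\psi$. With $\nu=\cT/\tau$, the final state of light, cells and environments is
\begin{equation}
\Theta(p)=\chi(p)\,w(p)^{\otimes\nu}.
\end{equation}
We write $\partial_k=\partial/\partial p_k$ and introduce the real vector $a_k(p)=i\langle w|\partial_kw\rangle$ and the matrix $g_{jk}(p)=\langle\partial_jw|\partial_kw\rangle$.

We measure the quadratures $y=x-\cT Ap$, which commute for any real symmetric matrix $A$. Use $x_k=i\partial_k$ and split $i\partial_kw=a_kw+w_k^\perp$, where $w_k^\perp$ is orthogonal to $w$. Then $y_k\Theta$ is the sum of
$[i\partial_k\chi+\chi\,(\nu a-\cT Ap)_k]\,w^{\otimes\nu}$ and $\nu$ mutually orthogonal terms in which one factor $w$ of $\Theta$ is replaced by $w_k^\perp$. As $\langle w_j^\perp|w_k^\perp\rangle=g_{jk}-a_ja_k$, we obtain the exact formulae
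\begin{align}
\label{eq:mean}
\langle y\rangle&=\nu\,\mathbb E[a],\\
\label{eq:cov}
\cov(y)&=\cT\Sigma+\nu\,\mathbb E[\re g-aa^T]+\cov(\nu a-\cT Ap).
\end{align}
On the right-hand sides, $p$ is a classical gaussian variable with zero mean and covariance $\Sigma^{-1}/(4\cT)$.

Both $a$ and $g$ are derivatives of the overlap $f=\langle w(p')|w(p)\rangle$ at $p'=p$. Denoting quantities evaluated at $p'$ by a prime, we have
\begin{equation}
\label{eq:f}
\begin{split}
f&=\langle\psi|R'^\dagger\,e^{\tau\cL^\dagger}(R'R^\dagger)\,R|\psi\rangle\\
&=1+\tau\Big[\langle v'|v\rangle-\tfrac12\|v\|^2-\tfrac12\|v'\|^2\\
&\qquad\qquad+i\sum_j\omega_j(\bar G_j'-\bar G_j)\Big]+O(\tau^2),
\end{split}
\end{equation}
where $v=(R^\dagger L_aR\psi)_{a=1}^r$ and $\bar G_j=\langle\psi|R^\dagger G_jR|\psi\rangle$. Every derivative of $R(p)$ is bounded on $\mathbb R^n$. The expansion may therefore be differentiated with respect to $p$, $p'$ and $\omega$, with remainders that are uniform in $p$ and $p'$ and for bounded $\omega$. At $p=0$, Eq.~\eqref{eq:goal} gives $\langle\partial_jv|\partial_kv\rangle=D_{jk}$ and $\partial_k\bar G_j=\delta_{jk}$. Consequently $a=O(\tau)$ and
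\begin{equation}
\label{eq:expansions}
\begin{split}
g&=\tau[D+O(\tau+|p|)],\\
\partial a_k/\partial\omega_j&=\tau[\delta_{jk}+O(\tau+|p|)].
\end{split}
\end{equation}

The definition of $a$ implies $\partial_ja_k-\partial_ka_j=-2\im g_{jk}$. We choose $\tau A$ to be the symmetric part of the Jacobian $\partial_ja_k$ at $p=\omega=0$. With $F=\im D$, we then have at $\omega=0$
\begin{equation}
\label{eq:a}
a(p)=a(0)+\tau(A+F)p+O(\tau^2|p|+\tau|p|^2).
\end{equation}
By Eqs.~\eqref{eq:mean} and \eqref{eq:expansions}, the response matrix $J=\partial\langle y\rangle/\partial\omega$ equals $\cT[\id+O(\tau+\cT^{-1/2})]$. The estimate $\hat\omega=J^{-1}(y-\langle y\rangle_{\omega=0})$ is locally unbiased, and Eqs.~\eqref{eq:cov}, \eqref{eq:expansions} and \eqref{eq:a} give
\begin{equation}
\label{eq:Vprotocol}
\cT V=\re D+\Sigma+\tfrac14F\Sigma^{-1}F^T+O(\tau+\cT^{-1/2}).
\end{equation}
The three terms are the atomic diffusion, the shot noise of the light, and the measurement back-action.

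It remains to balance the last two terms. Let $S=U-\re D+\epsilon\id$. From $D\le U$ and its transpose, we get $S>\pm iF$. Hence $S>0$ and $\|S^{-1/2}FS^{-1/2}\|\le1$, that is, $FS^{-1}F^T\le S$. Choosing $\Sigma=S/2$, we arrive at
\begin{equation}
\label{eq:achieved}
\cT V\le U+\epsilon\id+O(\tau+\cT^{-1/2}).
\end{equation}
Since $\epsilon$ and $\tau$ can be taken arbitrarily small, this proves (ii). The proof applies to a single atom at long times. It also applies to a single short interval, $T=\tau$, with many atoms, in which case no control is used during the sensing.

\subsection{Fields that are not known in advance}

The protocol does not need prior knowledge of the working point. Suppose only that $\omega$ lies in a given ball. The term of order $\tau$ in Eq.~\eqref{eq:f} is linear in $\omega$, so the bias of $\hat\omega$ is $O(\tau|\omega|^2)$. The Jacobian in Eq.~\eqref{eq:a} changes by $O(\tau|\omega|)$. For $\tau\le1/\cT$, Eq.~\eqref{eq:achieved} therefore holds for the mean square error, with an additional term $O(|\omega|)$.

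We now use the standard two-stage method~\cite{gill}. A first run with exposure $\sqrt\cT$, whose estimate is projected onto the ball, has mean square error $O(\cT^{-1/2})$. We compensate the estimated field and use the remaining exposure on the residual. The additional term then averages to $O(\cT^{-1/4})$, so the same limit is reached uniformly in the ball.

\section{Entangled samples in place of memories}
\label{sec:samples}

The memories can be removed, so that all atoms are exposed to the field and to decoherence. As in the single-parameter codes of Ref.~\cite{zmj}, we let the other atoms supply the purification. We divide the atoms into $q$ samples and form cells with one atom from each. Suppose that a cell has a pure state $\Psi$ in which any three atoms have the reduced state $\rho^{\otimes3}$. With the operators of Sec.~\ref{sec:observables}, we prescribe
\begin{equation}
\label{eq:Xcell}
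\begin{split}
\tilde X_k\Psi&=\sum_{l=1}^q\Xi_k^{(l)}\Psi,\\
\tilde X_kL_a^{(i)}\Psi&=L_a^{(i)}\tilde X_k\Psi+E_{ka}^{(i)}\Psi .
\end{split}
\end{equation}

If $\Psi$ is replaced by the state $\psi^{\otimes q}$ of atoms with memories, these equations are solved by the Hermitian operator $\sum_lX_k^{(l)}$. Consider the Gram matrix of the vectors $\Psi$ and $L_a^{(i)}\Psi$, the matrix elements of $\tilde X_k$ between them, the response to the field, and the diffusion matrix. Each is a sum of expectation values involving at most three atoms, so each is the same for $\Psi$ as for $\psi^{\otimes q}$. The vectors are thus linearly independent, and $\tilde X_k$ has a Hermitian extension with response $q\delta_{jk}$ and diffusion matrix $qD$. We apply Sec.~\ref{sec:light} to the observables $\tilde X_k/q$, which have unit response and diffusion matrix $D/q\le U/q$. Since the exposure of the cells is $\cT/q$, we recover Eq.~\eqref{eq:achieved}.

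For spin-1/2 atoms with $\rho=\id/2$, we may take $q=6$ and let $\Psi$ be the $[[6,0,4]]$ code state, in which any three spins are maximally mixed~\cite{crss}. For general $\rho$, we adapt the construction of such states from orthogonal arrays~\cite{goyeneche}. Let $q$ be a large prime. By Eq.~\eqref{eq:perturb}, we may replace the full-rank state $\rho$ by a nearby state $\sum_s(n_s/q)|s\rangle\langle s|$ with positive integers $n_s$. For each $i\in\mathbb F_q$, choose independently and uniformly a map $c_i:\mathbb F_q\to\{1,\dots,d\}$ that takes the value $s$ exactly $n_s$ times. We define
\begin{equation}
\Psi=q^{-3/2}\sum_\pi\ \bigotimes_{i\in\mathbb F_q}|c_i(\pi(i))\rangle,
\end{equation}
where $\pi$ runs over the polynomials of degree at most two over $\mathbb F_q$.

Two different polynomials differ at no fewer than $q-2$ points. At each of these, the labels coincide independently with probability at most $\kappa=\Tr\rho^2$, which stays below 1 as $q$ grows. The probability that some pair of label strings differs in fewer than four places is thus at most $q^6\cdot q^3\kappa^{q-5}$, which is less than 1 for large $q$. We fix maps for which no such pair exists. Then $\Psi$ is normalized and its three-atom reduced states are diagonal. They equal $\rho^{\otimes3}$, because the values of a uniformly random $\pi$ at three distinct points are independent and uniform.

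The size $q$ does not depend on $\cT$. Equation~\eqref{eq:main} therefore holds for $N\to\infty$ with the probe light as the only auxiliary quantum system during the sensing.

\section{Vector magnetometry with spin-1/2 atoms}
\label{sec:spin}

We now take $G_k=\sigma_k/2$ for $k=x,y,z$, and
\begin{equation}
L_1=\sqrt{\gamma_1}\,\sigma_-,\quad L_2=\sqrt{\gamma_2}\,\sigma_+,\quad L_3=\sqrt{\gamma_3}\,\sigma_z.
\end{equation}
This describes Bloch relaxation with $1/T_1=\gamma_1+\gamma_2$ and $1/T_2=1/(2T_1)+2\gamma_3$. If a rate vanishes, the operator and the terms containing it are omitted.

\subsection{Analytical solution}

The pairs $(\rho,U)$ allowed by Eq.~\eqref{eq:sdp} form a convex set that is invariant under rotations about $z$. To minimize $\Tr U$, we may therefore average over these rotations and take $\rho=\diag(s,\bar s)$ and $U=\diag(u_\perp,u_\perp,u_z)$. Here $s=1-\bar s\in(0,1)$ is the population of the upper state.

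Equation~\eqref{eq:sdp} is equivalent to the existence of vectors $\zeta_k$ that obey Eq.~\eqref{eq:constraint2} and have a Gram matrix bounded by $U$. Every Hermitian $h$ becomes admissible on adjusting $h_{00}$, which does not enter $m(h)$, and $b_k(h)=\Tr(\hat h\sigma_k)$. Extended linearly to complex $h$, Eq.~\eqref{eq:constraint2} reads
\begin{equation}
\label{eq:complex}
i\langle\zeta_k|m(h)\rangle-i\langle m(h^\dagger)|\zeta_k\rangle=\Tr(\hat h\sigma_k).
\end{equation}
We assign to $L_0,L_1,L_2,L_3$ the charges $0,-1,1,0$, and to the entry $h_{ab}$ the charge of $L_b$ minus that of $L_a$. For diagonal $\rho$, vectors $m(h)$ of different charge are orthogonal. It is then optimal to take $\zeta_z$ in the span of the vectors of charge 0 and $\zeta_\pm=\zeta_x\pm i\zeta_y$ in the spans of charge $\pm1$. With this choice, all conditions other than those listed below are either their complex conjugates or read $0=0$. The Gram matrix is bounded by $U$ precisely when $u_z\ge\|\zeta_z\|^2$ and $2u_\perp\ge\|\zeta_\pm\|^2$.

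For Hermitian $h$ of charge 0, we have
\begin{equation}
\begin{split}
b_z&=\gamma_1h_{11}-\gamma_2h_{22}+4\sqrt{\gamma_3}\re h_{30},\\
\|m\|^2&\ge s\gamma_1h_{11}^2+\bar s\gamma_2h_{22}^2+4s\bar s(\re h_{30})^2,
\end{split}
\end{equation}
with equality for the best choice of $h_{33}$ and $\im h_{30}$. The smallest $\|\zeta_z\|^2$ compatible with Eq.~\eqref{eq:constraint2} is $\sup_hb_z^2/(4\|m\|^2)$. By the Cauchy--Schwarz inequality, it equals
\begin{equation}
\label{eq:uz}
u_z=\frac{\gamma_1+4\gamma_3}{4s}+\frac{\gamma_2+4\gamma_3}{4\bar s}.
\end{equation}

A matrix of charge 1 has entries $(h_{10},h_{02},h_{13},h_{32})=(z_1,z_2,z_3,z_4)$ and gives $\hat h=\beta\sigma_+$. Equation~\eqref{eq:complex} becomes
\begin{equation}
\label{eq:transverse}
i\langle\zeta_+|m(h)\rangle-i\langle m(h^\dagger)|\zeta_-\rangle=2\beta.
\end{equation}
In terms of $z_1'=z_1+(s-\bar s)\sqrt{\gamma_3}\,z_3$ and $z_2'=z_2+(s-\bar s)\sqrt{\gamma_3}\,z_4$, we find
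\begin{equation}
\begin{split}
\beta={}&\sqrt{\gamma_1}\,z_1'+\sqrt{\gamma_2}\,z_2'\\
&-2s\sqrt{\gamma_1\gamma_3}\,z_3+2\bar s\sqrt{\gamma_2\gamma_3}\,z_4,\\
\|m(h)\|^2={}&|z_1'|^2+4s\bar s\gamma_3|z_3|^2+\bar s\gamma_2|z_4|^2,\\
\|m(h^\dagger)\|^2={}&|z_2'|^2+4s\bar s\gamma_3|z_4|^2+s\gamma_1|z_3|^2.
\end{split}
\end{equation}
For $\lambda=1-\bar\lambda\in(0,1)$, the minimum of $\lambda\|\zeta_+\|^2+\bar\lambda\|\zeta_-\|^2$ subject to Eq.~\eqref{eq:transverse} is $4\varphi$, where
\begin{equation}
\label{eq:phi}
\begin{split}
\varphi={}&\sup_h\frac{|\beta|^2}{\|m(h)\|^2/\lambda+\|m(h^\dagger)\|^2/\bar\lambda}\\
={}&\gamma_1\lambda+\gamma_2\bar\lambda
+\frac{4s\gamma_1\gamma_3\lambda\bar\lambda}{\gamma_1\lambda+4\bar s\gamma_3\bar\lambda}
+\frac{4\bar s\gamma_2\gamma_3\lambda\bar\lambda}{\gamma_2\bar\lambda+4s\gamma_3\lambda}.
\end{split}
\end{equation}
The quantity being minimized is convex in $\zeta_\pm$ and linear in $\lambda$. By the minimax theorem, the smallest value of $2u_\perp=\max\|\zeta_\pm\|^2$ is thus $4\sup_\lambda\varphi$. The optimal total variance is $\mathcal C(\id)/\cT$, with
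\begin{equation}
\label{eq:bloch}
\mathcal C(\id)=\inf_{0<s<1}\Big[u_z(s)+4\sup_{0<\lambda<1}\varphi(s,\lambda)\Big].
\end{equation}

\subsection{Unpolarizing relaxation: six entangled gases}

For $\gamma_1=\gamma_2$, the noise is also invariant under a rotation by $\pi$ about $x$, so $s=1/2$ is optimal. The function $\varphi$ is then concave and symmetric about $\lambda=1/2$, and we obtain
\begin{equation}
u_z=\frac2{T_2}-\frac1{2T_1},\qquad u_\perp=\frac2{T_1}-\frac{T_2}{2T_1^2}.
\end{equation}
Since $\rho=\id/2$, these values are reached with six gases, as described in Sec.~\ref{sec:samples}.

For isotropic relaxation, $T_1=T_2=1/\Gamma$, both values equal $3\Gamma/2$. Equation~\eqref{eq:uz} shows that $U_{zz}\ge3\Gamma/2$ for all $U\in\cU$, and by isotropy the same holds in every direction. Hence $\mathcal C(W)=\frac32\Gamma\Tr W$, and the optimal error matrix is, to leading order,
\begin{equation}
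\label{eq:iso}
V=\frac{3\Gamma}{2NT}\,\id.
\end{equation}
This is the single-parameter limit~\cite{dcs,zj}, now reached for all three components at once.

The observables are simple in this case and allow a direct check. Write the noise as $L_a=\sqrt\Gamma\sigma_a/2$, let $\psi$ be the singlet of the atom and a memory with Pauli matrices $\boldsymbol\sigma'$, and take $X_k=\frac12(\boldsymbol\sigma\times\boldsymbol\sigma')_k$. Then $X_k\psi=-i\sigma_k\psi$ and $X_k\sigma_a\psi=i\delta_{ka}\psi$. The response is $\delta_{jk}$, and
\begin{equation}
\label{eq:singlet}
[X_k,\sigma_a]\psi=\Big(2i\delta_{ka}+\sum_b\varepsilon_{kab}\sigma_b\Big)\psi
\end{equation}
gives $D=\frac\Gamma4(4+2)\id$, in agreement with Eq.~\eqref{eq:iso}. The observables for six gases follow from Eq.~\eqref{eq:Xcell}, with $\Xi_k=-i\sigma_k$ and $E_{ka}$ equal to $\sqrt\Gamma/2$ times the bracket in Eq.~\eqref{eq:singlet}.

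The atomic noise in Ref.~\cite{pmm} corresponds to isotropic relaxation with $\Gamma=\eta$. The long-time variance $\eta/(\mu^2t)$ found there for one field component is $2\Gamma/(NT)$ in frequency units. Applied to the six-gas scheme of that work, where each component uses $2N/3$ atoms, it gives $3\Gamma/(NT)$ per component. At the same atom number, time and relaxation rate, Eq.~\eqref{eq:iso} halves this variance, and by (i) no further reduction is possible.

\subsection{Polarizing relaxation: incompatible measurements}

For $\gamma_3=0$, Eq.~\eqref{eq:bloch} reduces to
\begin{equation}
\mathcal C(\id)=4\max(\gamma_1,\gamma_2)+\tfrac14\big(\sqrt{\gamma_1}+\sqrt{\gamma_2}\big)^2.
\end{equation}
For spontaneous emission at rate $\gamma_1=\gamma$, with $\gamma_2=0$, the optimal total variance is therefore
\begin{equation}
\label{eq:spont}
\Tr V=\frac{17\gamma}{4NT}.
\end{equation}
It is approached as $s\to1$, with $\|\zeta_+\|^2=4\gamma$ and $\zeta_-=0$, so that $\re D\to\gamma\diag(1,1,1/4)$.

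No bound based on the quantum Fisher information matrix $\mathcal F$ alone can give Eq.~\eqref{eq:spont}. To estimate one combination $c\cdot\omega$ from the final state of Sec.~\ref{sec:light}, we may measure the single quadrature $c\cdot[x-\cT(A+F)p]$. By Eq.~\eqref{eq:a}, this removes the back-action term from Eq.~\eqref{eq:Vprotocol}. As this holds for every $c$, the state has $\cT\mathcal F^{-1}\le\re D+\Sigma$ to leading order, and $\Sigma$ may be arbitrarily small. Any lower bound on $\Tr\mathcal F^{-1}$ that holds for all protocols, such as that of Ref.~\cite{add}, is thus asymptotically at most $9\gamma/(4NT)$. The true limit is larger by the factor $17/9$, so such bounds are not attainable in general.

\section{Conclusion and Outlook}
\label{sec:conclusion}

We have found the exact asymptotic precision of vector magnetometry under independent Markovian decoherence. Equation~\eqref{eq:sdp} describes the full trade-off between the field components, including the cost of incompatible measurements. Entangled samples and two passes of coherent light reach this limit, so feedback, error correction and noiseless memories cannot improve its leading coefficient for large samples. Nothing in the derivation is specific to spins, and the result applies to any parameters that enter the Hamiltonian of a finite-dimensional probe linearly.

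The lower bound holds at all $N$ and $T$, whereas its attainment is asymptotic and assumes ideal control. We have treated the relaxation rates as fixed and the light as lossless, and without memories the light must couple to observables of several atoms. It remains to be seen how closely Eq.~\eqref{eq:iso} can be approached with the ordinary Faraday interaction at finite optical depth, where the probe itself causes the decoherence. Correlated noise and time-dependent fields are further natural extensions.

\end{document}
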